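# All gaps but one are open: a Weyl law for the spectral gaps of periodic magnetic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathai and Shubin proved that a magnetic Schrödinger operator $\mu H_A+\mu^{-1}V$ with a Morse type potential, on the universal cover of a closed $n$-manifold, has arbitrarily many spectral gaps as $\mu\to0$. We prove that, for almost every smooth $V$ and every sufficiently small $\mu$, all gaps with integer labels below the barrier energy are open, with at most one exception. This holds for every metric, covering group and magnetic field, and gives at least $c\mu^{-n}$ gaps. When the Kadison constant is one, it determines the number of gaps to within two and yields a Weyl law for that number. Neither "almost every" nor the one exception can be removed from the quantitative statement. The main step is a lower bound for eigenvalue spacings on closed manifolds that is uniform in the coupling constant.

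## 1. Introduction

### 1.1. Setting

Let $M$ be a closed connected Riemannian manifold of dimension $n$, and let $\pi:X\to M$ be a connected Galois covering with group $\Gamma$. Let $A$ be a smooth real 1-form on $X$ such that $\gamma^*A-A$ is exact for all $\gamma\in\Gamma$. For the universal covering, this means that $dA$ is invariant.

Potentials are smooth real functions on $M$, identified with their lifts. Put
$$H_A=(d+iA)^*(d+iA),\qquad H_\mu=\mu H_A+\mu^{-1}V.$$
The operator $H_\mu$ commutes with the magnetic translations, which form a projective representation of $\Gamma$ with a multiplier $\sigma$. Its spectrum is the set of growth points of
$$N_\mu(\lambda)=\operatorname{Tr}_\Gamma 1_{(-\infty,\lambda]}(H_\mu);$$
see [MS, §1].

A *gap* is a bounded component of $\mathbb R\setminus\operatorname{spec}H_\mu$, and its *label* is the value of $N_\mu$ on it. Let $G_\mu(E)$ be the number of gaps contained in $(-\infty,E/\mu)$. Define the *barrier energy* and the phase space volume by
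$$E_*(V)=\sup\{E:\ \pi\text{ is trivial over a neighbourhood of }\{V\le E\}\},$$
$$\mathcal V(E)=(2\pi)^{-n}\operatorname{vol}\{(x,\xi)\in T^*M:\ |\xi|^2+V(x)\le E\}.$$
For torsion-free $\Gamma$, $E_*$ is the level at which the wells in $X$ cease to be bounded.

A potential is of *Morse type* if $\min V=0$ and its zeros are nondegenerate. In that case $E_*>0$.

### 1.2. Known results

Let $X$ be the universal covering and let $V$ be of Morse type. Let $K$ be the direct sum of the harmonic oscillators attached to the zeros of $V$. Extending [Sh], Mathai and Shubin [MS] proved that, for $\lambda$ bounded above and $\mu$ small,
$$N(\lambda-C\mu^{1/5};K)\le N_\mu(\lambda)\le N(\lambda+C\mu^{1/5};K).\tag{1}$$
Hence the number of gaps tends to infinity.

Kordyukov, Mathai and Shubin [KMS] extended the gap theorem to vector bundles and refined it to an equivalence of spectral projections. Helffer and Kordyukov [HK] obtained arbitrarily many gaps for very general magnetic wells, using tunnelling estimates in the tradition of [HS, Ca]. Kordyukov and Manuilov [KM] obtained gaps below the barrier for non-periodic operators.

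There is also an upper bound. The *Kadison constant* $C_\sigma$ is the infimum of the traces of the nonzero projections in $C_r^*(\Gamma,\bar\sigma)\otimes\mathcal K$. Brüning and Sunada [BS] showed that the spectral projection between two points of the resolvent set belongs to this algebra. Thus, if $C_\sigma>0$,
$$G_\mu(E)\le N_\mu(E/\mu)/C_\sigma.\tag{2}$$
The right side has order $\mu^{-n}$.

In dimension one, all gaps are generically open [Si1]. For Laplacians on coverings, Lledó and Post [LP] obtained a lower bound of Weyl order by degenerating the metric as the energy grows. For $n\ge2$ and a fixed metric and potential, I know of no earlier lower bound of the order of (2).

### 1.3. New results

We say that a property holds for *almost every* $V$ if there is a random function $W$, with values in a compact subset of $C^\infty(M)$, such that for **every** $V_0$ the property holds almost surely for $V_0+W$. This is prevalence [HSY], and it implies $C^\infty$ density.

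**Theorem 1.** Let $\varrho(\mu)>0$ be any function with $\varrho(\mu)=O(\mu^\infty)$. For almost every $V$, the following hold for every $E\in(\min V,E_*(V))$.

1. For all sufficiently small $\mu$, every integer $j$ with $1\le j\le N_\mu(E/\mu)$, with at most one exception, is the label of a gap of length at least $\varrho(\mu)$.
2. The set of $\mu\in(0,h)$ for which there is an exception has Lebesgue measure $O(h^\infty)$.
3. $G_\mu(E)\ge N_\mu(E/\mu)-2=(\mathcal V(E)+o(1))\mu^{-n}$ as $\mu\to0$.

The random function $W$ can be chosen arbitrarily small in $C^\infty(M)$ and vanishing to infinite order on any prescribed finite set.

By the last sentence, every Morse type potential has arbitrarily small perturbations that satisfy 1–3 and are of Morse type with the same zeros and the same model operator $K$. Combining part 3 with (2) gives the following.

**Corollary 2.** Let $V$ and $E$ be as in Theorem 1. If $C_\sigma>0$, then $G_\mu(E)\asymp\mu^{-n}$. If $C_\sigma=1$, then for small $\mu$
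$$N_\mu(E/\mu)-2\le G_\mu(E)\le N_\mu(E/\mu),\qquad\text{and}\qquad \lim_{\mu\to0}\mu^nG_\mu(E)=\mathcal V(E).$$

For example, $C_\sigma=1$ when $\Gamma=\mathbb Z^n$ and $A$ is periodic. To my knowledge, the corollary is new even for $-\mu\Delta+\mu^{-1}V$ on $\mathbb R^2$.

Theorem 1 rests on a result about closed manifolds. For a smooth real 1-form $a$ on $M$, let $\lambda_1(\kappa,V)\le\lambda_2(\kappa,V)\le\cdots$ be the eigenvalues of $H_a+\kappa V$ on $M$. Put $s_j=\lambda_{j+1}-\lambda_j$. Throughout, $\Lambda$ runs over powers of 2.

**Theorem 3.** Let $w=w(\Lambda)$ be positive integers tending to infinity, however slowly, and put $\delta=\Lambda^{-25w^6}$. Let $F\subset M$ be finite. There is an arbitrarily small random function $W$, with values in a compact subset of $C^\infty(M)$ and vanishing to infinite order on $F$, with the following property.

For every $a$ and $V_0$, almost surely $V=V_0+W$ satisfies, for all large $\Lambda$:

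1. For every $\kappa\in[1,\Lambda]$, at most one $j\le\Lambda$ has $s_j(\kappa,V)\le\delta$.
2. The set of $\kappa\in[1,\Lambda]$ for which there is such a $j$ has measure at most $\Lambda^{-w}$.

This is a quantitative form of generic simplicity of eigenvalues [U]. Dietlein and Elgart [DE] proved spacing estimates near the bottom of the spectrum of continuum alloy-type models. Here we must treat high eigenvalues, and all coupling constants simultaneously.

For comparison, we record what holds for every potential. This uses only known methods [HS, Si2, HK].

**Proposition 4.**

(a) For every $V$ and every $E\in(\min V,E_*(V))$, there is $c>0$ such that, for small $\mu$, at least $c\mu^{-1}$ gaps of length at least $c\mu^{n-1}$ lie below $E/\mu$.

(b) Estimate (1) holds with $\mu^{1/2}$ in place of $\mu^{1/5}$, and in general with no higher power.

Section 6 shows that the null set and the single exception in Theorem 1 are both necessary. We do not address the question in [MS] of finding infinitely many gaps in a half-line for irrational $\sigma$.

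### 1.4. Method

Narrow bump potentials act on a spectral subspace almost as rank one operators, so a Minami estimate applies after linearization. We iterate this estimate over many scales to obtain probabilities small enough for a union bound over $\kappa$. This excludes nearly triple eigenvalues.

To exclude two nearly double eigenvalues, we show that two pairs can be split independently unless two eigenfunctions of different energies have almost the same modulus. That forces an overdetermined local system, which a typical jet of $V$ does not allow.

Choosing point potentials by maximizing a determinant follows an idea of Sjöstrand [Sj]. A congruence like the one in Lemma 10 is used in [DE].

## 2. Reduction to the closed manifold

Let $\Omega\subset M$ be open, with $\pi$ trivial near $\overline\Omega$. Pull $A$ back by a section of $\pi$ there, and choose a smooth real 1-form $a$ on $M$ that agrees with this pullback on $\Omega$.

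Let $N^\Omega$ and $N^M$ be the eigenvalue counting functions of $\mu H_a+\mu^{-1}V$ on $\Omega$, with Dirichlet conditions, and on $M$. The next lemma is an estimate of Agmon type; compare [HS, Ca, HK].

**Lemma 5.** Suppose $\{V\le E\}\subset\Omega$. There is $c>0$ such that, with $\varepsilon=e^{-c/\mu}$, for small $\mu$ and all $\lambda\le E/\mu$,
$$N^\Omega(\lambda)\le N_\mu(\lambda)\le N^\Omega(\lambda+\varepsilon),\tag{3}$$
$$N^M(\lambda-\varepsilon)\le N_\mu(\lambda)\le N^M(\lambda+\varepsilon).\tag{4}$$

*Proof.* The Dirichlet realization $H^D$ of $H_\mu$ on $\pi^{-1}\Omega$ is the direct sum of the magnetic translates of the operator on $\Omega$. Its spectral density function is therefore $N^\Omega$.

A bounded injective equivariant map cannot decrease $\Gamma$-dimension. By inclusion of form domains, $1_{(-\infty,\lambda]}(H_\mu)$ is injective on the range of $1_{(-\infty,\lambda]}(H^D)$. This proves the first inequality in (3), for all $\lambda$.

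Choose $E'>E$ with $\{V\le E'\}\subset\Omega$. Choose smooth functions $\chi_0,\chi_1,\Phi\ge0$ on $M$ and $c>0$ such that:

- $\chi_0^2+\chi_1^2=1$, $\operatorname{supp}\chi_0\subset\Omega$ and $\operatorname{supp}\chi_1\subset\{V>E'\}$;
- $\Phi=0$ on $\{V\le E'\}$, $\Phi\ge c$ on $\operatorname{supp}\chi_1$, and $|d\Phi|^2\le(E'-E)/2$.

Put $P=\mu H_\mu$, $Q=(E'-V)_+$ and $P'=P+Q\ge E'$. The real part of $e^{\Phi/\mu}P'e^{-\Phi/\mu}$ is $P'-|d\Phi|^2$. Hence
$$\|e^{\Phi/\mu}e^{-tP'}e^{-\Phi/\mu}\|\le e^{-t(E+E')/2}.$$

Let $u$ be in the range of $1_{(-\infty,\lambda]}(H_\mu)$. Differentiating $e^{-tP'}e^{tP}u$ gives
$$u=\int_0^\infty e^{-tP'}Qe^{tP}u\,dt.$$
Since $e^{\Phi/\mu}Q=Q$ and $\|e^{tP}u\|\le e^{tE}\|u\|$, we obtain $\|e^{\Phi/\mu}u\|\le C\|u\|$. In particular, $\|\chi_0u\|\ge\|u\|/2$.

The form of $H_\mu-\lambda$ is nonpositive on $u$ and nonnegative on $\chi_1u$. So the IMS localization formula gives
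$$\langle(H_\mu-\lambda)\chi_0u,\chi_0u\rangle\le\mu\int(|d\chi_0|^2+|d\chi_1|^2)|u|^2\le Ce^{-2c/\mu}\|u\|^2\le\varepsilon\|\chi_0u\|^2.$$
Thus $u\mapsto1_{(-\infty,\lambda+\varepsilon]}(H^D)\chi_0u$ is injective, which proves (3).

Applied to the trivial covering of $M$ and the form $a$, this gives (3) with $N^M$ in place of $N_\mu$. The two versions together imply (4). ∎

## 3. Three lemmas

The first is standard perturbation theory.

**Lemma 6.** Let $L$ be self-adjoint and bounded below, with compact resolvent. Let $I$ be a finite set of consecutive indices whose eigenvalues are at distance at least $\rho>0$ from all the others, and let $\Pi$ be their spectral projection. Let $Q$ be self-adjoint with $\|Q\|\le\rho/4$.

Then the eigenvalues of $L+Q$ with indices in $I$ differ by at most $8\|Q\|^2/\rho$ from the ordered eigenvalues of $\Pi(L+Q)\Pi$ on $\operatorname{Ran}\Pi$.

*Proof.* Split $Q=Q_d+Q_o$ into its diagonal and off-diagonal parts with respect to $\Pi$. The spectra of the two blocks of $L+Q_d$ are at least $\rho/2$ apart. The block on $\operatorname{Ran}\Pi$ supplies the eigenvalues with indices in $I$.

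For $0\le s\le1$, any eigenvalue of $L+Q_d+sQ_o$ is at distance at least $\rho/4$ from the spectrum of one of the blocks. The corresponding component of a unit eigenvector has norm at most $4\|Q\|/\rho$. By the Hellmann–Feynman formula, the $s$-derivative of the eigenvalue has modulus at most $8\|Q\|^2/\rho$. ∎

The second is the generalized Minami estimate [Mi, CGK]. We recall the argument of [CGK].

**Lemma 7.** Let $T$ be a Hermitian $N\times N$ matrix, and let $\omega_1,\dots,\omega_N$ be independent and uniform on $[-1,1]$. The probability that $T_\omega=T+\operatorname{diag}(\omega)$ has at least $m$ eigenvalues in $[-\epsilon,\epsilon]$ is at most $(\pi N\epsilon)^m$.

*Proof.* Let $\Pi=1_{[-\epsilon,\epsilon]}(T_\omega)$. By the Schur complement formula,
$$\Pi_{ll}\le2\epsilon\operatorname{Im}\big((T_\omega-i\epsilon)^{-1}\big)_{ll}=2\epsilon\operatorname{Im}(\omega_l-\zeta)^{-1},$$
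where $\operatorname{Im}\zeta>0$ and $\zeta$ does not depend on $\omega_l$. So the average of $\Pi_{ll}$ over $\omega_l$ is at most $\pi\epsilon$.

Let $\mathcal A_l$ be the event that $T_\omega$, with row and column $l$ deleted, has at least $m-1$ eigenvalues in $[-\epsilon,\epsilon]$. It does not depend on $\omega_l$. By interlacing, for $m\ge1$ the indicator of the event in the lemma is at most $\sum_l\Pi_{ll}1_{\mathcal A_l}$. Take expectations and use induction on $m$. ∎

The third says that, for most potentials, local solutions of different energies cannot have nearly the same modulus.

Use normal coordinates at $z\in M$. Identify real $k$-jets at $z$ with $\mathbb R^D$, where $D=\binom{k+n}{n}$, through their Taylor coefficients. Let $|f|_z$ be the largest modulus at $z$ of a derivative of $f$ of order at most $k+4$. Fix $k=k(n)$ so large that
$$d:=2+(2n+1)\binom{k+n+1}{n-1}<D.$$
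This is possible because the two sides have degrees $n-1$ and $n$ in $k$.

**Lemma 8.** There is $C=C(M,a)$ with the following property. For $z\in M$, $S\ge2$ and $0<\epsilon\le S^{-C}$, there is a Borel set $\mathcal B_z(S,\epsilon)\subset\mathbb R^D$ of measure at most $S^C\epsilon$. It contains the $k$-jet of a real function $U$ whenever there are $\kappa\in[1,S]$, $\lambda,\lambda'\in[-S,S]$ and smooth complex functions $u,v$ near $z$ such that
$$|\lambda-\lambda'|,\ |u(z)|,\ |v(z)|\ge S^{-1},\qquad |u|_z,\ |v|_z\le S,$$
$$|(H_a+\kappa U-\lambda)u|_z,\quad |(H_a+\kappa U-\lambda')v|_z,\quad \big||u|^2-|v|^2\big|_z\ \le\epsilon.$$

*Proof.* Near $z$, write
$$u=e^{\alpha+i(\beta+\phi)},\qquad v=e^{\alpha'+i(\beta-\phi)},\qquad p=d\beta+a,\qquad q=d\phi,$$
with $\alpha,\alpha',\beta,\phi$ real. We may take these four functions to have $|\cdot|_z\le S^C$. Also $|\alpha-\alpha'|_z\le S^C\epsilon$. A direct computation gives
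$$\frac{H_au}{u}=-\Delta\alpha-|d\alpha|^2+|p+q|^2-i\big(\operatorname{div}(p+q)+2\,d\alpha\cdot(p+q)\big),$$
and similarly for $v$, with $\alpha'$ and $p-q$.

Write $\equiv$ for equality up to a function whose derivatives of order at most $k+2$ at $z$ are $O(S^C\epsilon)$. Taking real and imaginary parts of the two equations gives
$$\operatorname{div}p+2\,d\alpha\cdot p\equiv0,\qquad \operatorname{div}q+2\,d\alpha\cdot q\equiv0,\qquad 4\,p\cdot q\equiv\lambda-\lambda',\tag{5}$$
$$\kappa U\equiv\lambda+\Delta\alpha+|d\alpha|^2-|p+q|^2.\tag{6}$$
The last relation in (5) implies $|p(z)|,|q(z)|\ge S^{-C}$.

Fix $2n-1$ unit covectors, any $n$ of which are independent. For some $c>0$, a unit covector has scalar product of modulus less than $c$ with at most $n-1$ of them. So one of them, $\xi$, satisfies $|p\cdot\xi|,|q\cdot\xi|\ge S^{-C}$ at $z$. Rotate the coordinates to $(s,y)\in\mathbb R\times\mathbb R^{n-1}$ with $ds=\xi$.

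Take the first two relations in (5) and the $s$-derivative of the third. They form a linear system for $(\alpha_s,\beta_{ss},\phi_{ss})$ with matrix
$$\begin{pmatrix}2p\cdot\xi&|\xi|^2&0\\ 2q\cdot\xi&0&|\xi|^2\\ 0&q\cdot\xi&p\cdot\xi\end{pmatrix}.$$
Its determinant is $-4|\xi|^2(p\cdot\xi)(q\cdot\xi)$, which has modulus at least $S^{-C}$ at $z$.

Put $\mathbf f=(\alpha,d\beta,d\phi)$, a function with $2n+1$ components. The other terms of the system involve only $\mathbf f$ and $\partial_y\mathbf f$. Solve the system, and use $\partial_s\beta_y=\partial_y\beta_s$ and $\partial_s\phi_y=\partial_y\phi_s$. This gives
$$\partial_s\mathbf f=\Psi(s,y,\mathbf f,\partial_y\mathbf f)+\mathbf e.\tag{7}$$
Here $\Psi$ is a polynomial in $(\mathbf f,\partial_y\mathbf f)$ with fixed smooth coefficients, divided by the determinant. The derivatives of $\mathbf e$ of order at most $k+1$ at $z$ are $O(S^C\epsilon)$.

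Call $\kappa$, $\lambda$ and the values $\partial_y^\nu\mathbf f(z)$, $|\nu|\le k+2$, the *data*. They form a point of $[-S^C,S^C]^d$.

Consider two configurations that satisfy the hypotheses, have the same $\xi$, and have data differing by at most $\epsilon$. Differentiating (7) expresses each derivative of $\mathbf f$ of order at most $k+2$ that involves $s$ through derivatives of order at most $k+2$ with fewer $s$-differentiations. The denominators are powers of the determinant. By induction, the two $(k+2)$-jets of $\mathbf f$ differ by at most $S^C\epsilon$. By (6), so do the two $k$-jets of $U$.

The possible jets of $U$ are therefore covered by $(2n-1)(S^C/\epsilon)^d$ balls of radius $S^C\epsilon$. After enlarging $C$, their union has measure at most $S^C\epsilon^{D-d}\le S^C\epsilon$. All constants are uniform in $z$, by compactness. ∎

## 4. Proof of Theorem 3

### 4.1. The random potential

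For each large $\Lambda$, with $w=w(\Lambda)$, set
$$R_1=\Lambda^w,\qquad g=R_1^{-5w^2},\qquad R_2=g^{-w},\qquad \delta=R_2^{-5w^2}=\Lambda^{-25w^6}.$$
For $R\in\{R_1,R_2\}$, put $\eta=R^{-w}$. Thus $\eta^{5w}$ equals $g$ for $R_1$ and $\delta$ for $R_2$.

Let $Z_R$ be a maximal $1/R$-separated subset of $\{x:\operatorname{dist}(x,F)\ge1/R\}$. It has $O(R^n)$ points and is $C/R$-dense in $M$. For $z\in Z_R$, choose a smooth $\varphi_z\ge0$ supported in the ball $B(z,\eta)$, with $\int\varphi_z=1$ and $\|\varphi_z\|_{C^r}\le C_r\eta^{-n-r}$ for all $r$.

Define the *block*
$$B_R=\sum_{i=w}^{5w-1}\eta^iY_i,\qquad Y_i=\sum_{z\in Z_R}\omega_{i,z}\varphi_z.$$
Fix a cutoff $\chi$ supported in $\{|x|<1/2\}$ and equal to 1 near $0$. With $x_z$ denoting normal coordinates at $z$, put
$$J_\Lambda=g\sum_{z\in Z_{R_1}}\chi(R_1x_z)\sum_{|\nu|\le k}\omega_{z,\nu}\,x_z^\nu.$$
Finally, let
$$W=\sum_{\Lambda\ge\Lambda_0}\big(B_{R_1}+J_\Lambda+B_{R_2}\big).$$
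All coefficients $\omega$, in all summands, are independent and uniform on $[-1,1]$.

We have $\|B_R\|_{C^r}\le C_r\eta^{w-n-r}$ and $\|J_\Lambda\|_{C^r}\le C_rgR_1^r$. Since $w\to\infty$, both are $O_r(\Lambda^{-1})$. So the series converges in $C^\infty(M)$, uniformly in the coefficients, and is as small as we wish when $\Lambda_0$ is large. Each summand vanishes near $F$, so $W$ vanishes to infinite order on $F$.

Fix $a$ and $V_0$. The set $\mathcal U$ of possible values of $V=V_0+W$ is convex and compact in $C^\infty(M)$.

**Convention.** Constants $C$, including those in exponents, may change from line to line. They do not depend on $\Lambda$, on $\kappa\in[1,\Lambda]$, on eigenvalue indices, or on the element of $\mathcal U$. We take $\Lambda$ so large that $w$ exceeds any such constant that occurs.

### 4.2. Linearization and iteration

Let $U,U'\in\mathcal U$ and $j\le\Lambda^{n+1}$. By Weyl's law for $H_a$ and elliptic regularity, the orthonormal eigenfunctions $u_j$ of $H_a+\kappa U$ satisfy
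$$|\lambda_j|+\|u_j\|_{C^r}\le\Lambda^{C_r}.\tag{8}$$
The Hellmann–Feynman formula along a segment then gives
$$|\lambda_j(\kappa,U)-\lambda_j(\kappa,U')|\le\Lambda^C\|U-U'\|_{L^1}.\tag{9}$$
By min–max, $\lambda_j$ is also $C$-Lipschitz in $\kappa$.

A *step* of the block $B_R$ is a passage from $U$ to $U+tY$, where:

- $t=\eta^i$ and $Y=Y_i=\sum_z\omega_z\varphi_z$, for some $w\le i<5w$;
- $U$ is a fixed value of $V$ in which the coefficients of $Y_i,\dots,Y_{5w-1}$ in this block are zero.

Only $Y$ is random in a step.

Consider a step, and a set $I\subset[1,\Lambda^{n+1}]$ of consecutive indices whose eigenvalues at $(\kappa,U)$ are at distance at least $1/R$ from the others. Let $\mathbf u(x)=(u_j(x))_{j\in I}$, a column vector. Then **the numbers $\lambda_j(\kappa,U+tY)$, $j\in I$, differ by at most $R^Ct\eta$ from the ordered eigenvalues of**
$$\mathcal M=\operatorname{diag}\big(\lambda_j(\kappa,U)\big)_{j\in I}+\kappa t\sum_{z\in Z_R}\omega_z\,\mathbf u(z)\mathbf u(z)^*.\tag{10}$$

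Indeed, $\|\kappa tY\|_\infty\le C\Lambda t\eta^{-n}$ and $t\le\eta^w$. So Lemma 6 applies, with error at most $CR\Lambda^2t^2\eta^{-2n}\le t\eta$. Up to transposition, the compression of $\varphi_z$ has matrix $\int\varphi_z\mathbf u\mathbf u^*$. By (8), this differs from $\mathbf u(z)\mathbf u(z)^*$ by at most $\Lambda^C\eta$. Summing over $Z_R$ proves the assertion.

**Lemma 9.** Let $m\in\{1,2\}$, and let $f:\mathcal U\to[0,\infty)$ be $\Lambda^C$-Lipschitz for the $L^1$ norm. Fix all coefficients outside one block $B_R$. Suppose that every step of this block with these outside coefficients satisfies
$$\mathbb P\{f(U+tY)\le t\theta\}\le R^C\theta^m\qquad(\eta\le\theta\le1).\tag{11}$$
Then
$$\mathbb P\{f(V)\le R\eta^{5w}\}\le(\eta^{5w})^{(4m-1)/5}.$$

*Proof.* Let $U_i=V-\sum_{l\ge i}\eta^lY_l$. Then $\|V-U_{i+1}\|_{L^1}\le2|Z_R|\eta^{i+1}$. So the event implies
$$f(U_i+\eta^iY_i)\le R^C\eta^{i+1}\qquad\text{for every } i=w,\dots,5w-1.$$
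Given the earlier $Y_l$, each of these $4w$ events has probability at most $R^C\eta^m\le\eta^{m-1/4}$. Multiply these bounds. ∎

For $m=2$ the exponent is $7/5>1$. This is what permits a union bound over $\kappa$.

### 4.3. Single pairs and triples

**Lemma 10.** For $\kappa\in[1,\Lambda]$, $j\le\Lambda$ and $m\in\{1,2\}$, the function $f=\lambda_{j+m}(\kappa,\cdot)-\lambda_j(\kappa,\cdot)$ satisfies (11) for every step of $B_{R_1}$.

*Proof.* Write $R=R_1$. The eigenvalues of $H_a+\kappa U$ are within $C\Lambda$ of those of $H_a$. By Weyl's law, $\lambda_{\Lambda^{n+1}}-\lambda_{\Lambda+2}\ge1$. Hence some $N\in[\Lambda+2,\Lambda^{n+1}]$ has $s_N\ge\Lambda^{-n-1}\ge1/R$. We use (10) with $I=\{1,\dots,N\}$.

The vectors $\mathbf u(x)$ span $\mathbb C^N$, since $\int\mathbf u\mathbf u^*$ is the identity. Choose $x_1,\dots,x_N$ maximizing $|\det\Sigma|$, where $\Sigma$ has columns $\mathbf u(x_1),\dots,\mathbf u(x_N)$. By Cramer's rule, every entry of $\Sigma^{-1}\mathbf u(x)$ has modulus at most 1. Therefore
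$$\|\Sigma^{-1}\|_{HS}^2=\int_M|\Sigma^{-1}\mathbf u(x)|^2\,dx\le N\operatorname{vol}M.$$
Moving each $x_l$ to a nearest point of $Z_R$ changes $\Sigma$ by at most $\Lambda^C/R$. We may thus assume that the $x_l$ lie in $Z_R$ and that $\|\Sigma^{-1}\|\le\Lambda^C$. In particular, the points are distinct.

Condition on the coefficients at all other points. For any real $e$,
$$(\kappa t)^{-1}\Sigma^{-1}(\mathcal M-e)(\Sigma^{-1})^*=T_e+\operatorname{diag}(\omega_{x_1},\dots,\omega_{x_N}),\tag{12}$$
where $T_e$ is a fixed Hermitian matrix.

Suppose $f(U+tY)\le t\theta$. Then $\mathcal M$ has $m+1$ eigenvalues in an interval of length $\epsilon=R^Ct\theta$. By (9), they lie within $R^Ct$ of $\lambda_j(\kappa,U)$. So they all lie in one of at most $R^C/\theta$ fixed intervals $[e-\epsilon,e+\epsilon]$.

For that $e$, the matrix $\mathcal M-e$ has $m+1$ singular values at most $\epsilon$. Hence the Hermitian matrix (12) has $m+1$ eigenvalues of modulus at most $R^C\theta$. By Lemma 7, this has probability at most $R^C\theta^{m+1}$. Summing over the intervals proves (11). ∎

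Lemmas 9 and 10 with $m=1$ give $\mathbb P\{s_j(\kappa,V)\le g\}\le g^{3/5}$. Since $\delta\le g$, Fubini's theorem and Markov's inequality show that part 2 of Theorem 3 fails at $\Lambda$ with probability at most
$$\Lambda^{w+2}g^{3/5}.\tag{13}$$

Now put $V'=V-B_{R_2}$, removing only the second block belonging to this $\Lambda$. Let $\mathcal G$ be the event that both of the following hold.

- **(T)** $\lambda_{j+2}(\kappa,V')-\lambda_j(\kappa,V')>g$ for all $j\le\Lambda$ and all $\kappa\in[1,\Lambda]$.
- **(J)** For every $z\in Z_{R_1}$, the $k$-jet of $V'$ at $z$ lies outside $\mathcal B_z(2/g,R_2^{-1/3})$.

Lemma 8 applies to these parameters because $R_2^{-1/3}=g^{w/3}$.

If (T) fails, then $\lambda_{j+2}-\lambda_j\le R_1g$ for some $j\le\Lambda$ and some $\kappa$ in a fixed $g$-net of $[1,\Lambda]$. Apply Lemmas 9 and 10 with $m=2$ and with the coefficients of $B_{R_2}$ set to zero. The probability of failure is at most $2\Lambda^2g^{-1}g^{7/5}$.

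Given all coefficients outside $J_\Lambda$, the $k$-jet of $V'$ at $z\in Z_{R_1}$ is uniformly distributed on a cube of side $2g$. By Lemma 8, (J) fails with probability at most $|Z_{R_1}|\,g^{w/3-C}\le g$. Hence
$$\mathbb P(\mathcal G^c)\le2\Lambda^2g^{2/5}+g.\tag{14}$$

### 4.4. Two pairs

**Lemma 11.** Fix the coefficients outside $B_{R_2}$ so that $\mathcal G$ holds. For $\kappa\in[1,\Lambda]$ and $j<l\le\Lambda$, the function $f=\max\{s_j(\kappa,\cdot),s_l(\kappa,\cdot)\}$ satisfies (11) with $m=2$ for every step of $B_{R_2}$.

*Proof.* Write $R=R_2$. Unless stated otherwise, eigenvalues and eigenfunctions are those of $H_a+\kappa U$.

We have $\|U-V'\|_{C^{k+4}}\le\eta=g^{w^2}$. So (T) gives $\lambda_{i+2}-\lambda_i\ge g/2$ for all $i\le\Lambda$. By (9), the event in (11) is empty unless $f(U)\le R^Ct\le\eta$, which we now assume.

It follows that $l\ge j+2$ and $\lambda_l-\lambda_j\ge g/2$. Moreover, each of the pairs $\{\lambda_j,\lambda_{j+1}\}$ and $\{\lambda_l,\lambda_{l+1}\}$ is at distance at least $g/4\ge1/R$ from the other eigenvalues. Thus (10) applies to both pairs.

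The difference between the eigenvalues of a Hermitian $2\times2$ matrix $T$ is the length of the vector
$$(T_{11}-T_{22},\ 2\operatorname{Re}T_{12},\ 2\operatorname{Im}T_{12})\in\mathbb R^3.$$
Let $b(x)$ be this vector for $T=\mathbf u(x)\mathbf u(x)^*$, where $\mathbf u=(u_j,u_{j+1})$. Define $b'(x)$ in the same way from $(u_l,u_{l+1})$, and put $\mathbf b=(b,b')\in\mathbb R^6$. Note that
$$|b|=|u_j|^2+|u_{j+1}|^2,\qquad \int_M|b|=\int_M|b'|=2.$$
By (10), the event $f(U+tY)\le t\theta$ forces $\sum_z\omega_z\mathbf b(z)$ into a fixed ball of radius $R^C\theta$.

**Claim.** There are $z_1,z_2\in Z_R$ with $|\mathbf b(z_1)\wedge\mathbf b(z_2)|\ge1/R$.

Given the claim, condition on all coefficients except $\omega_{z_1}$ and $\omega_{z_2}$. These two must then lie in a planar set of area at most $\pi R(R^C\theta)^2$. This proves (11).

Suppose the claim is false. Write $\approx$ for equality up to $\Lambda^C/R$, uniformly on $M$. By (8) and the density of $Z_R$, we have $\mathbf b(x)\wedge\mathbf b(y)\approx0$ for all $x,y\in M$.

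Since $\max|b|\ge2/\operatorname{vol}M$, (8) gives a point $z$ of the *coarser* net $Z_{R_1}$ with $|b(z)|\ge1/\operatorname{vol}M$. Projecting onto the line through $\mathbf b(z)$, we get
$$\mathbf b(x)\approx\tau(x)\mathbf b(z)$$
for a real function $\tau$ with $|\tau|\le\Lambda^C$. Integrating the lengths of the two components gives
$$|b(z)|\int|\tau|\approx2\approx|b'(z)|\int|\tau|.$$
The first relation implies $\int|\tau|\ge\Lambda^{-C}$. Hence $|b(z)|\approx|b'(z)|$.

Choose orthonormal bases $(u,\tilde u)$ of $\operatorname{span}(u_j,u_{j+1})$ and $(v,\tilde v)$ of $\operatorname{span}(u_l,u_{l+1})$ with $\tilde u(z)=\tilde v(z)=0$. These changes of basis act on $b$ and $b'$ by constant rotations. Afterwards, $b(z)$ and $b'(z)$ point along the positive first axis. Therefore
$$|u|^2=\tfrac12(|b|+b_1)\approx\tau_+|b(z)|\approx\tau_+|b'(z)|\approx\tfrac12(|b'|+b'_1)=|v|^2.$$
The interpolation inequality $\|\psi\|_{C^r}^2\le C_r\|\psi\|_{C^0}\|\psi\|_{C^{2r}}$ and (8) now give
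$$\big\||u|^2-|v|^2\big\|_{C^{k+4}}\le\Lambda^CR^{-1/2}.$$
Since $s_j,s_l\le\eta$ and $\|U-V'\|_{C^{k+4}}\le\eta$, we also have
$$\|(H_a+\kappa V'-\lambda_j)u\|_{C^{k+4}}+\|(H_a+\kappa V'-\lambda_l)v\|_{C^{k+4}}\le\Lambda^C\eta.$$
Finally, $|u(z)|^2=|b(z)|$ and $|v(z)|^2=|b'(z)|$ are bounded below by a positive constant.

So the hypotheses of Lemma 8 hold for $V'$ at $z$, with $S=2/g$ and $\epsilon=R^{-1/3}$. This contradicts (J) and proves the claim. ∎

If part 1 of Theorem 3 fails at $\Lambda$, then $\max(s_j,s_l)\le R_2\delta$ for some $j<l\le\Lambda$ and some $\kappa$ in a fixed $\delta$-net of $[1,\Lambda]$. The event $\mathcal G$ depends only on coefficients outside $B_{R_2}$. By Lemmas 9 and 11, the probability of failure is at most
$$\mathbb P(\mathcal G^c)+2\Lambda^3\delta^{-1}\delta^{7/5}.\tag{15}$$
The bounds (13), (14) and (15) are summable over $\Lambda$. The Borel–Cantelli lemma completes the proof of Theorem 3. ∎

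## 5. Proofs of Theorem 1 and Proposition 4

Fix a countable base of the topology of $M$. Consider the finite unions $\Omega$ of its members such that $\pi$ is trivial near $\overline\Omega$. For each of them, fix a form $a$ as in Section 2. This gives a countable family of forms, independent of $V$.

Given $V$ and $E\in(\min V,E_*)$, choose $E'\in(E,E_*)$ and one of these sets with $\Omega\supset\{V\le E'\}$. Then (4) holds for $\lambda\le E'/\mu$. The eigenvalues counted by $N^M$ are
$$e_j=\mu\lambda_j(\mu^{-2},V).$$

The semiclassical Weyl law [Z, Ch. 14] states that $\mu^nN^M(e/\mu)\to\mathcal V(e)$ for each real $e$. The form $a$ does not affect this limit, because for every $\theta>0$ the operator $H_a$ lies between $-(1-\theta)\Delta-C_\theta$ and $-(1+\theta)\Delta+C_\theta$. By (4) and the continuity of $\mathcal V$,
$$\mu^nN_\mu(E/\mu)\to\mathcal V(E).\tag{16}$$

Since $\mathcal V(E')>\mathcal V(E)$, for small $\mu$ every positive integer $j\le N_\mu(E/\mu)$ satisfies $e_{j+1}+\varepsilon\le E'/\mu$. For these $j$, (4) gives:
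$$\text{if }e_{j+1}-e_j>2\varepsilon,\text{ then }(e_j+\varepsilon,\ e_{j+1}-\varepsilon)\text{ lies in a gap with label }j.\tag{17}$$

**Proof of Theorem 1.** By increasing $\varrho$, we may assume $\varrho(\mu)\ge e^{-1/\sqrt\mu}$. Let $\Lambda(\mu)$ be the power of 2 in $[\mu^{-n-1},2\mu^{-n-1})$. Since $\varrho=O(\mu^\infty)$, we can choose $w(\Lambda)\to\infty$ so slowly that
$$\mu\Lambda^{-25w(\Lambda)^6}\ge2\varrho(\mu)\qquad\text{for }\Lambda=\Lambda(\mu)\text{ and all small }\mu.$$
Take $W$ from Theorem 3. For any $V_0$, almost surely the conclusions of Theorem 3 hold for all forms in our countable family.

For small $\mu$, we have $\mu^{-2}\le\Lambda(\mu)$, and also $N_\mu(E/\mu)\le\Lambda(\mu)$ by (16). Hence $e_{j+1}-e_j>2\varrho(\mu)$ for all $j\le N_\mu(E/\mu)$, with at most one exception. Since $2\varepsilon\le\varrho(\mu)$, part 1 follows from (17).

The map $\kappa\mapsto\kappa^{-1/2}$ is 1-Lipschitz on $[1,\infty)$. So for small $h$, the set in part 2 has measure at most
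$$\sum_{\Lambda\ge h^{-n-1}}\Lambda^{-w(\Lambda)}=O(h^\infty).$$

A gap with label less than $N_\mu(E/\mu)$ lies below $E/\mu$. There are at least $N_\mu(E/\mu)-1$ positive integers less than $N_\mu(E/\mu)$. So part 3 follows from part 1 and (16). ∎

**Proof of Proposition 4.** (a) We use the counting argument of [HK]. Fix $\min V<E_1<E_2<E$. Near a minimum of $V$, solve the eikonal equation $|d\psi_e|^2=e-V$ in a fixed small ball, smoothly in $e\in[E_1,E_2]$. For a fixed nonzero cutoff $\chi$ supported in this ball,
$$\|(\mu H_a+\mu^{-1}V-e/\mu)\,\chi\exp(i\psi_e/\mu)\|=O(1).$$
So every point of $[E_1/\mu,E_2/\mu]$ is within $O(1)$ of some $e_j$.

The spacings $e_{j+1}-e_j$ inside this interval are therefore bounded, and their sum is at least $c/\mu$. There are $O(\mu^{-n})$ of them. For small $c'>0$, those shorter than $c'\mu^{n-1}$ contribute at most half the sum. Hence at least $c''/\mu$ spacings have length at least $c'\mu^{n-1}$. Now apply (17).

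(b) By (1) and (4), each $e_j$ converges to the $j$-th eigenvalue $\alpha_j$ of $K$, counted with multiplicity. Rescale coordinates by $\mu^{1/2}$ near each zero of $V$. On cut-off eigenfunctions of $K$, Taylor expansion gives $\mu H_a+\mu^{-1}V=K+O(\mu^{1/2})$.

An eigenvalue of $K$ of multiplicity $r$ thus yields an $r$-dimensional space of quasimodes with error $O(\mu^{1/2})$. So at least $r$ of the $e_j$ lie within $O(\mu^{1/2})$ of it. Hence $e_j=\alpha_j+O(\mu^{1/2})$, and (4) gives the improved estimate.

For optimality, take a flat 2-torus, $A=0$, and $V=x^2+4y^2+x^2y$ near its only zero. The rescaled operator is $K+\mu^{1/2}x^2y$. The eigenvalue 7 of $K$ is double, with Hermite indices $(2,0)$ and $(0,1)$. In this basis, the compression of $x^2y$ has zero diagonal and a nonzero real off-diagonal entry $\beta$. First-order perturbation theory gives quasimodes with error $O(\mu)$ at $7\pm\beta\mu^{1/2}$. By (4), $H_\mu$ has spectrum within $O(\mu)$ of both points. ∎

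## 6. Sharpness of Theorem 1

Take $\varrho(\mu)=e^{-1/\sqrt\mu}$.

**"Almost every" cannot be replaced by "every" in part 1.** Take a flat torus of dimension $n\ge2$ and $A=0$. Let $V=|x|^2$ on a coordinate ball $\Omega$ containing $\{V\le E\}$, where $E>0$.

The proof of (3) also applies to $-\mu\Delta+\mu^{-1}|x|^2$ on $\mathbb R^n$, with $\Phi$ constant at infinity. This oscillator has the same Dirichlet realization on $\Omega$. Hence the spectrum of $H_\mu$ below $E/\mu$ lies within $e^{-c/\mu}$ of $\{n,n+2,n+4,\dots\}$. Only $O(\mu^{-1})$ gaps there have length at least $\varrho(\mu)$. In particular, the count in Proposition 4(a) is optimal.

**The exception cannot be removed.** Suppose that $\{V\le E\}$ is a disjoint union of compact sets $K_1,K_2$ with
$$\min_{K_1}V<\min_{K_2}V<E<E_*(V).$$
This holds on a nonempty open set of potentials. Take $\Omega=\Omega_1\sqcup\Omega_2$ with $\Omega_i\supset K_i$. Let $d_i(\mu)$ be the Dirichlet eigenvalues on $\Omega_1$, and let $d(\mu)$ be the lowest one on $\Omega_2$. As $\mu\to0$,
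$$\mu d_i(\mu)\to\min_{K_1}V\quad\text{for each }i,\qquad \mu d(\mu)\to\min_{K_2}V.$$

Given a small $\mu_0$, choose $i$ with $d_i(\mu_0)>d(\mu_0)$. By continuity, $d_i(\mu)=d(\mu)=:d$ for some $\mu<\mu_0$, and $d<E/\mu$. Put $j=N^\Omega(d-0)+1$. By (3),
$$N_\mu(\lambda)\le j-1\quad\text{for }\lambda<d-\varepsilon,\qquad N_\mu(d)\ge j+1.$$
So a gap with label $j$, if there is one, has length at most $\varepsilon<\varrho(\mu)$. Thus every potential in this open set has an exception for arbitrarily small values of $\mu$.
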